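# RSK modules are derivatives of Specht modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich proved that, over $\mathbb C$, sign-twisted restricted Specht modules of type $A_\infty$ are derived RSK modules. Specht decomposition numbers therefore form a subfamily of the RSK decomposition numbers. We extend this theorem to every field and prove a converse. An explicit composite of divided-power derivatives carries Specht modules of constant multicharge onto all RSK modules, all derived RSK modules, and all products of ladder modules. We compute this functor on simple modules and show that it is surjective on submodule lattices. The two families of decomposition numbers thus coincide, and in characteristic zero every RSK decomposition number is a parabolic Kazhdan–Lusztig polynomial. We deduce, over every field, the dominance triangularity conjectured by Gurevich and Lapid. We also disprove Gurevich's conjecture that RSK modules are closed under the sign involution.

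## 1. Introduction

### 1.1. Previous results

Gurevich and Lapid [GL] attached to each multisegment $\mathfrak m$ a product $\Gamma(\mathfrak m)$ of ladder modules, the *RSK module*, which has the simple module $L_{\mathfrak m}$ as a quotient. They conjectured that its other composition factors are smaller in a domination order on pairs of tableaux [GL, §6.2]. Over $\mathbb C$, Gurevich [G1] proved that $L_{\mathfrak m}$ is the whole head and occurs once.

The main theorem of [G2], also over $\mathbb C$, identifies each sign-twisted restricted Specht module with a *derived* RSK module. It presents Specht decomposition numbers as a special subfamily of RSK decomposition numbers. That paper ends with the conjecture that RSK modules are closed under the sign involution.

Products of two ladders were studied in [G0] and, in 2026, by Fischer and Reibnegger [FR]. The latter record that determining all composition factors of a general RSK module had been left open.

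There are also related results about bases. Rhoades and Skandera [RS] proved that standard bitableaux are unitriangular with respect to the dual canonical basis of $\mathbb C[x_{ij}]$, using iterated dominance. Brundan [Br] related standard monomials to dual canonical bases through Kazhdan–Lusztig polynomials. These results concern the Grothendieck group in characteristic zero. They do not describe submodules, or simple modules in positive characteristic.

### 1.2. Notation

Let $\Bbbk$ be any field, and let $R(\beta)$ be the quiver Hecke algebra of type $A_\infty$ over $\Bbbk$, presented as in [G2, §2]. Modules are finite-dimensional and graded, and submodules are graded. We write $q$ for the grading shift and $M\approx N$ for isomorphism up to shift. A *word* of $M$ is a sequence $\mathbf u$ of integers with $e(\mathbf u)M\ne0$. The involution $\sigma$ reverses words and reverses convolution products. The involution $\mathrm{sgn}$ negates letters and preserves convolution products.

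The segment module $L_{[a,b]}$ is one-dimensional, with word $(b,b-1,\dots,a)$. For a multisegment $\mathfrak m$, let $\mathrm{KR}(\mathfrak m)$ be the product of its segment modules in lexicographically increasing order of $(b,a)$. Its head is a shift of a self-dual simple module $L_{\mathfrak m}$, and this classifies the simple modules [KR2]. After translating the index set, we may assume that any given segments lie in the positive integers.

An **array** is a finite multiset of points $(a,b)\in\mathbb Z_{\ge0}^2$. Its content is
$$\operatorname{cont}A=\sum_{(a,b)\in A}h(a,b),\qquad h(a,b)=\alpha_{-a}+\dots+\alpha_b .$$
Knowing the content is equivalent to knowing the multiset of first coordinates and the multiset of second coordinates.

We regard multisegments as the arrays with $a\le b$ at every point. For a multisegment $\mathfrak n$, let $\mathfrak n^-$ be obtained by replacing each $[a,b]$ by $[a+1,b]$ and discarding empty segments. Let $\mathfrak n^+$ be obtained by replacing each $[a,b]$ by $[a-1,b]$.

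A **chain** is an array, possibly empty, that increases strictly in both coordinates. *We identify chains with partitions by Frobenius coordinates*: the point $(a,b)$ is a diagonal hook with leg $a$ and arm $b$. Write $P(\lambda)$ for the set of legs, $Q(\lambda)$ for the set of arms, and $r(\lambda)$ for their common size. A **ladder** is a chain that is a multisegment.

A tuple $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^l)$ of partitions is **nested** if $\lambda^1\supseteq\dots\supseteq\lambda^l$ as Young diagrams. Trailing empty partitions are ignored. The RSK correspondence of [GL], recalled in §2.4, is a content-preserving bijection $A\mapsto\operatorname{RSK}(A)$ from arrays to nested tuples.

For any tuple $\boldsymbol\lambda$ of ladders, put
$$\Pi(\boldsymbol\lambda)=q^{s(\boldsymbol\lambda)}L_{(\lambda^1)^-}\circ\dots\circ L_{(\lambda^l)^-},\qquad s(\boldsymbol\lambda)=\sum_{i<j}\#\big(Q(\lambda^j)\setminus P(\lambda^i)\big).$$
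Up to shift and translation, every product of ladder modules has this form. The derived RSK modules and the RSK modules are
$$\Gamma'(\mathfrak n)=\Pi(\operatorname{RSK}(\mathfrak n)),\qquad \Gamma(\mathfrak m)=\Gamma'(\mathfrak m^+).$$
We will see that this shift makes their heads self-dual, as in [G1, G2].

Finally, let $\widehat S_\kappa(\underline\mu)$ be the inflation of the graded row Specht module of [KMR], and set
$$W(\boldsymbol\lambda)=\widehat S_{(0,\dots,0)}(\lambda^l,\dots,\lambda^1)^\sigma .$$
Nested tuples $\boldsymbol\mu$ correspond to restricted (Kleshchev) multipartitions. For these, $W(\boldsymbol\mu)$ has a simple head $D(\boldsymbol\mu)$. The graded Specht decomposition numbers are $d_{\boldsymbol\lambda,\boldsymbol\mu}(q)=[W(\boldsymbol\lambda):D(\boldsymbol\mu)]_q$.

### 1.3. New results

Let $\beta$ be the content of an array, and let $m_p$ be the number of its points with first coordinate $p$. Using the divided-power derivatives $\theta_i^{(m)}$ of [G2, §3], define exact functors
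$$\Theta_p=\theta_{-p}^{(m_p)}\cdots\theta_{-1}^{(m_p)}\;\theta_p^{(m_p)}\cdots\theta_1^{(m_p)}\;\theta_0^{(m_p)},\qquad F=F_\beta=\Theta_0\Theta_1\Theta_2\cdots .$$
Functors are applied from right to left, and almost all $\Theta_p$ are the identity.

**Theorem A.** *Let $\Bbbk$ be any field and $\boldsymbol\lambda$ any tuple of partitions of total content $\beta$.*

1. *If every $\lambda^i$ is a ladder, then $FW(\boldsymbol\lambda)\cong\Pi(\boldsymbol\lambda)$. Otherwise $FW(\boldsymbol\lambda)=0$.*
2. *Let $A$ be an array of content $\beta$. If $A$ is a multisegment, then $FD(\operatorname{RSK}(A))\cong L_{A^-}$. Otherwise $FD(\operatorname{RSK}(A))=0$.*
3. *Every submodule of $FW(\boldsymbol\lambda)$ equals $FU$ for some submodule $U\subseteq W(\boldsymbol\lambda)$.*
4. *Suppose that every leg occurring in $\boldsymbol\lambda$ is at most every arm occurring in $\boldsymbol\lambda$. Then $U\mapsto FU$ is an isomorphism of submodule lattices, and $F$ is fully faithful on the shifts of the modules $W(\boldsymbol\nu)$ of content $\beta$.*

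For a multisegment $\mathfrak m$, let $P_{\mathfrak m}$ and $Q_{\mathfrak m}$ be the tableaux whose $i$-th rows list, in decreasing order, the beginnings and the ends of the $i$-th ladder of $\operatorname{RSK}(\mathfrak m)$. Write $Y\le Y'$ if, for all $t\in\mathbb Z$ and $j\ge0$, the tableau $Y$ has at most as many entries $\ge t$ below row $j$ as $Y'$ has. On tableaux with the same entries this is the domination order. We use this form because a composition factor of $\Gamma(\mathfrak m)$ can have fewer segments than $\mathfrak m$.

**Corollary B.** *The following hold over any field.*

1. *For every multisegment $\mathfrak n$, we have $\Gamma'(\mathfrak n)\cong FW(\operatorname{RSK}(\mathfrak n))$. This module has simple head $L_{\mathfrak n^-}$, of graded multiplicity $1$.*
2. *For every tuple $\boldsymbol\lambda$ of ladders, of total content $\beta$,*
$$[\Pi(\boldsymbol\lambda)]=\sum_{\mathfrak p}d_{\boldsymbol\lambda,\operatorname{RSK}(\mathfrak p)}(q)\,[L_{\mathfrak p^-}].\tag{1.1}$$
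*The sum is over multisegments $\mathfrak p$ with $\operatorname{cont}\mathfrak p=\beta$, and the modules $L_{\mathfrak p^-}$ are pairwise non-isomorphic.*
3. *If a shift of $L_{\mathfrak n}$ occurs in $\Gamma(\mathfrak m)$, then $P_{\mathfrak n}\le P_{\mathfrak m}$ and $Q_{\mathfrak n}\le Q_{\mathfrak m}$. Both are equalities only if $\mathfrak n=\mathfrak m$.*
4. *For every multicharge $\kappa=(k_1\ge\dots\ge k_l)$ and $\kappa$-restricted $\underline\mu$, the module $\widehat S_\kappa(\underline\mu)^{\mathrm{sgn}}$ is a derived RSK module. The nonzero graded decomposition numbers of derived RSK modules with at most $l$ ladders are exactly those of restricted Specht modules of level at most $l$.*

Part (4) contains the main theorem of [G2], removes its hypothesis on the field, and turns its inclusion of families into an equality.

In characteristic zero, each $d_{\boldsymbol\lambda,\boldsymbol\mu}(q)$ is a known parabolic Kazhdan–Lusztig polynomial of finite type $A$ [BK, HM]. So (1.1) expresses each multiplicity in any product of ladders as a single such polynomial. Through the equivalence in [G1], this determines the composition factors of RSK-standard representations of $p$-adic $GL_n$.

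The sign twist in (4) cannot be removed.

**Theorem C.** *Let $\Bbbk=\mathbb C$.*

1. *The module $\Gamma([-1,1]+[0,0])^{\mathrm{sgn}}$ is not a shift of an RSK module. Hence the closing conjecture of [G2] is false.*
2. *The restricted Specht module $\widehat S_{(1,0)}((1),(3,2))$ is not a shift of a derived RSK module.*

The functor $F$ is motivated by the classical identification of matrix minors with Plücker coordinates. Skew shapes appear in restrictions of Specht modules in work of Muth [Mu]. The argument of Lemma 4.1 is modelled on [LT], and RSK was related to Lusztig data at the level of crystals by Kwon [Kw]. Our proofs do not use the representation-theoretic results of [GL, G1, G2].

## 2. Standard facts

Simple $R(\beta)$-modules are absolutely simple, and each has a unique self-dual shift [KL, §3.2]. The results quoted below hold over any field; where necessary, they can be checked after extending scalars.

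### 2.1. Restriction and derivatives

Induction is left adjoint to restriction, and the ungraded Grothendieck ring is commutative.

The Mackey filtration [KL, Proposition 2.18] of $\operatorname{Res}_{\delta,\gamma}(M_1\circ\dots\circ M_l)$ has layers indexed by decompositions $\operatorname{wt}M_i=\delta_i+\gamma_i$ with $\sum\gamma_i=\gamma$. If $\operatorname{Res}_{\delta_i,\gamma_i}M_i\cong M_i'\boxtimes M_i''$, the corresponding layer is
$$q^{-\sum_{i<j}(\gamma_i,\delta_j)}(M_1'\circ\dots\circ M_l')\boxtimes(M_1''\circ\dots\circ M_l'').\tag{2.1}$$

The nil-Hecke algebra $R(m\alpha_i)$ is a matrix algebra of size $m!$ over its centre. The functor $\theta_i^{(m)}$ is multiplication by a primitive idempotent of this algebra on the last $m$ strands, shifted so that
$$\dim_q e(\mathbf u\,i^m)M=[m]!\,\dim_q e(\mathbf u)\theta_i^{(m)}M .$$
Here $[m]!$ is the balanced quantum factorial. Thus $F$ preserves invariance of characters under $q\mapsto q^{-1}$. In particular, if $D$ is self-dual and $FD$ is simple, then $FD$ is self-dual.

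### 2.2. Skew shapes

The box in row $x$ and column $y$ has content $y-x$. Let $c_t(\lambda)$ be the number of boxes of content $t$ in $\lambda$, so that $\operatorname{cont}\lambda=\sum_t c_t(\lambda)\alpha_t$. A partition is determined by its content, and $c_t(\lambda)\le c_0(\lambda)=r(\lambda)$.

A *listing* of a skew shape $\lambda/\nu$ is an ordering of its boxes in which each box precedes all other boxes weakly northwest of it. Its word is its sequence of contents. A listing is determined by its word, and consecutive letters of that word are distinct.

By [KR1] there is a simple self-dual module $W(\lambda/\nu)$, concentrated in degree $0$, with a basis indexed by listings. The $y_k$ act by zero. The generator $\psi_k$ swaps the $k$-th and $(k+1)$-st boxes if the result is a listing, and acts by zero otherwise. Put $W(\lambda/\nu)=0$ if $\nu\not\subseteq\lambda$.

From this description,
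$$\operatorname{Res}_{\delta,\gamma}W(\lambda/\nu)\cong W(\lambda/\rho)\boxtimes W(\rho/\nu)\tag{2.2}$$
if there is a partition $\nu\subseteq\rho\subseteq\lambda$ with $\operatorname{cont}(\rho/\nu)=\gamma$. Otherwise the restriction is zero.

Write $W(\lambda)=W(\lambda/\varnothing)$, and let $H(a,b)$ be this module for the hook with leg $a$ and arm $b$. All words of $H(a,b)$ end in $0$.

### 2.3. Specht modules

Level-one Specht modules are the homogeneous simple modules with a basis of standard tableaux. By [KMR, Theorem 8.2],
$$\widehat S_\kappa(\underline\mu)\cong q^{d}\,\widehat S_{k_1}(\mu^1)\circ\dots\circ\widehat S_{k_l}(\mu^l),$$
where $d$ is the degree of the initial tableau. For $\kappa=(0,\dots,0)$, each diagonal box of $\mu^i$ contributes $l-i$ to $d$. Hence
$$W(\boldsymbol\lambda)\cong q^{\sum_{i<j}r(\lambda^j)}\,W(\lambda^1)\circ\dots\circ W(\lambda^l).\tag{2.3}$$

The multipartition $\underline\mu$ is $\kappa$-restricted if $\mu^i_{j+k_i-k_{i+1}}\le\mu^{i+1}_j$ for all $i<l$ and $j\ge1$. Restricted Specht modules have self-dual simple heads. For fixed $\kappa$, these heads form a complete irredundant list of the self-dual simple modules of the cyclotomic quotient [BK, §5].

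In particular, the modules $D(\boldsymbol\mu)$ with $\boldsymbol\mu$ nested are self-dual and pairwise non-isomorphic. Every composition factor of any $W(\boldsymbol\lambda)$ is a shift of one of them.

### 2.4. RSK

The *depth* of a point of an array $A$ is the largest size of a chain in $A$ lying strictly above it in both coordinates. The points of a given depth can be listed as
$$(a_1,b_1),\dots,(a_k,b_k),\qquad a_1\le\dots\le a_k,\quad b_1\ge\dots\ge b_k .$$
They contribute $(a_k,b_1)$ to the first chain $\lambda^1$, and $(a_1,b_2),\dots,(a_{k-1},b_k)$ to a remainder array. Iterating on the remainder gives $\operatorname{RSK}(A)=(\lambda^1,\lambda^2,\dots)$.

This is the algorithm of [GL, §2]. Up to reversing alphabets and transposing tableaux, it is the Burge form of RSK [Fu, Appendix A.4]. It is a bijection from arrays onto pairs of tableaux of equal shape with strictly decreasing rows and weakly decreasing columns, and it preserves both multisets of coordinates. In Frobenius coordinates, the tableau conditions say exactly that $\lambda^1\supseteq\lambda^2\supseteq\cdots$.

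Let $g_j(A)$ be the largest size of a sub-multiset of $A$ that is a sum of $j$ chains. Greene's theorem ([Gr]; see [Fu, §3.1]) gives $\sum_{i\le j}r(\lambda^i)=g_j(A)$.

For $t\in\mathbb Z$, let $A|_t$ consist of the points with $-a\le t\le b$. Then
$$\sum_{i\le j}c_t(\lambda^i)=g_j(A|_t).\tag{2.4}$$
Indeed, $A|_t$ is upward closed in $A$, so its points keep their depths. It meets each list above in an initial part if $t\ge0$, and in a final part if $t\le0$. Consequently the first chain of $A|_t$ has $c_t(\lambda^1)$ points, and taking the remainder commutes with $|_t$. Iterate, and apply Greene's theorem to $A|_t$.

## 3. Removing symmetric hooks

Fix $\beta$. For a partition $\lambda$ and $p\ge0$, let $\lambda_{[p]}$ be the self-conjugate partition whose legs are the legs of $\lambda$ that are at least $p$.

Let $(a_1,b_1),(a_2,b_2),\dots$ be the points of $\lambda$ in decreasing order, and suppose exactly $k$ legs are at least $p$. Then $\lambda_{[p]}\subseteq\lambda$ if and only if $a_j\le b_j$ for all $j\le k$. In that case we have the following description.

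> **(★)** The shape $\lambda/\lambda_{[p]}$ has two parts. The first consists of the boxes of contents $a_j+1,\dots,b_j$ in row $j$, for $j\le k$; all these contents exceed $p$. The second is a diagonal translate of the partition formed by the remaining hooks of $\lambda$, whose legs are smaller than $p$.

For a tuple $\boldsymbol\lambda$ of content $\beta$, put
$$M_p(\boldsymbol\lambda)=W(\lambda^1/\lambda^1_{[p]})\circ\dots\circ W(\lambda^l/\lambda^l_{[p]}),\qquad X_p=q^{\binom{m_p}{2}}H(p,p)^{\circ m_p}.$$
Let $\operatorname{Res}_p$ denote two-block restriction with right-hand weight $m_p\,h(p,p)$. Abbreviate $P_i=P(\lambda^i)$ and $Q_i=Q(\lambda^i)$.

**Proposition 3.1.** *Let $n_p=\#\{(i,j):i<j,\ p\in P_i\cap Q_j\}$. Then*
$$\operatorname{Res}_pM_{p+1}(\boldsymbol\lambda)\cong q^{-n_p}M_p(\boldsymbol\lambda)\boxtimes X_p .$$
*Moreover, $\Theta_pX_p$ is one-dimensional in degree $0$. Consequently $\Theta_pM_{p+1}(\boldsymbol\lambda)\cong q^{-n_p}M_p(\boldsymbol\lambda)$.*

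*Proof.* If $M_{p+1}(\boldsymbol\lambda)=0$, then $M_p(\boldsymbol\lambda)=0$ too. So assume it is nonzero.

By (2.2), the nonzero Mackey layers correspond to choices of partitions $\lambda^i_{[p+1]}\subseteq\rho^i\subseteq\lambda^i$ with
$$\sum_i\operatorname{cont}(\rho^i/\lambda^i_{[p+1]})=m_p\,h(p,p).$$
All boxes involved have contents in $[-p,p]$. Apply (★) with $p+1$ in place of $p$. It shows that $\rho^i/\lambda^i_{[p+1]}$ is a diagonal translate of a partition $\tau^i$, contained in the partition formed by the hooks of $\lambda^i$ with legs at most $p$.

For $|t|\le p$ we have $c_t(\tau^i)\le c_0(\tau^i)$, and both sides sum over $i$ to $m_p$. Hence equality holds for each $i$.

Let $\epsilon_i=1$ if $p\in P_i$, and $\epsilon_i=0$ otherwise. Then $c_{-p}(\tau^i)\le\epsilon_i$, and again both sides sum to $m_p$. Therefore $\operatorname{cont}\tau^i=\epsilon_ih(p,p)$, which forces $\rho^i=\lambda^i_{[p]}$.

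Thus there is at most one nonzero layer. It exists exactly when $M_p(\boldsymbol\lambda)\ne0$, and it is a shift of $M_p(\boldsymbol\lambda)\boxtimes H(p,p)^{\circ m_p}$.

To find the shift, use $(h(a,b),h(a',b'))=\delta_{aa'}+\delta_{bb'}$. This gives
$$\big(h(p,p),\operatorname{cont}(\lambda^j/\lambda^j_{[p]})\big)=\mathbf 1_{p\in Q_j}-\epsilon_j .$$
The exponent in (2.1) is therefore $-n_p+\binom{m_p}2$. This proves the first assertion.

Put $m=m_p$. Each letter in $[-p,p]$ occurs once in each word of $H(p,p)$. So the word
$$((-p)^m,\dots,(-1)^m,p^m,\dots,1^m,0^m)$$
arises in $X_p$ only by shuffling $m$ copies of $(-p,\dots,-1,p,\dots,1,0)$. There are $(m!)^{2p+1}$ such shuffles, so $\dim\Theta_pX_p=1$.

The standard formula $(M\circ N)^*\cong q^{(\operatorname{wt}M,\operatorname{wt}N)}N^*\circ M^*$ shows that $X_p$ is self-dual. Hence $\Theta_pX_p$ lies in degree $0$. Finally, $\Theta_p$ can be computed by first applying $\operatorname{Res}_p$ and then applying $\Theta_p$ in the second tensor factor. ∎

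**Proof of Theorem A(1).** For large $p$ we have $M_p(\boldsymbol\lambda)=W(\lambda^1)\circ\dots\circ W(\lambda^l)$. By (2.3) and Proposition 3.1, $FW(\boldsymbol\lambda)\cong q^sM_0(\boldsymbol\lambda)$, where
$$s=\sum_{i<j}\big(\#Q_j-\#(P_i\cap Q_j)\big)=s(\boldsymbol\lambda).$$

The module $W(\lambda/\lambda_{[0]})$ is nonzero exactly when $\lambda$ is a ladder. In that case its rows are the segments of $\lambda^-$. Iterating (2.2) gives a restriction equal to the outer product of their segment modules, bottom row first. This is the order used in $\mathrm{KR}(\lambda^-)$. Adjunction gives a nonzero map from $\mathrm{KR}(\lambda^-)$ to the self-dual simple module $W(\lambda/\lambda_{[0]})$. Hence
$$W(\lambda/\lambda_{[0]})\cong L_{\lambda^-}.\tag{3.1}$$
This proves the claim. ∎

We next lift submodules.

**Lemma 3.2.** *Let $Y$ be an $R(\delta+\gamma)$-module and $N=\operatorname{Res}_{\delta,\gamma}Y$. Suppose $N$ has no word $\mathbf{uv}$, with $\mathbf u$ of weight $\delta$, in which a nonempty suffix of $\mathbf u$ has the same weight as a prefix of $\mathbf v$. Then every submodule $V\subseteq N$ satisfies*
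$$\operatorname{Res}_{\delta,\gamma}\big(R(\delta+\gamma)V\big)=V.$$

*Proof.* Let $B=R(\delta)\otimes R(\gamma)$, with identity $1_B$. By the bimodule form of the Mackey theorem [KL, Proposition 2.18], the $B$-bimodule $1_BR(\delta+\gamma)1_B$ is generated by $1_B$ and certain elements $\psi_we(\mathbf{uv})$. Here $w$ interchanges a nonempty suffix of $\mathbf u$ with a prefix of $\mathbf v$ of the same weight. By hypothesis these elements kill $N$. Thus $1_BR(\delta+\gamma)V=BV=V$. ∎

**Proposition 3.3.** *Let $Y$ be a subquotient of a finite direct sum of shifts of modules $W(\boldsymbol\lambda)$ of content $\beta$. Every submodule of $FY$ is $FU$ for a submodule $U\subseteq Y$.*

*Proof.* First let $Z$ be a finite direct sum of shifts of modules $M_{p+1}(\boldsymbol\lambda)$. By Proposition 3.1,
$$\operatorname{Res}_pZ\cong Z'\boxtimes X_p,\qquad \Theta_pZ\cong Z'\otimes\Theta_pX_p\cong Z',$$
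where $Z'$ is a direct sum of shifts of modules $M_p(\boldsymbol\lambda)$.

We check the hypothesis of Lemma 3.2. Suppose a nonempty suffix of a word of $Z'$ has the same weight as a prefix of a word of $X_p$. By (★), the letter $-p$ does not occur in $Z'$, so it does not occur in this prefix. In a listing of the hook $(p,p)$, the box of content $-p$ precedes all other boxes of non-positive content. Hence every letter of the prefix lies in $[1,p]$.

On the other hand, (★) shows that the last letter of a word of $Z'$ is either $0$ or greater than $p$. This is a contradiction.

So for each submodule $V'\subseteq Z'$, the submodule $V'\boxtimes X_p$ equals $\operatorname{Res}_pU$ for some $U\subseteq Z$. Then $\Theta_pU=V'$. Applying this for each $p$ proves the proposition when $Y$ is a direct sum of shifts of modules $W(\boldsymbol\lambda)$.

Now let $Y=U_1/U_2$ be a subquotient of such a sum. A submodule of $FY$ has the form $FU/FU_2$, with $FU_2\subseteq FU\subseteq FU_1$. Exact functors preserve sums and intersections of submodules, so $((U\cap U_1)+U_2)/U_2$ is the required lift. ∎

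This proves **Theorem A(3)**. It also shows that each $FD(\boldsymbol\mu)$ is zero or simple, and hence zero or self-dual simple by §2.1.

## 4. RSK matches two classifications of simple modules

For tuples of content $\beta$, write $\boldsymbol\lambda\trianglelefteq\boldsymbol\mu$ if
$$\sum_{i\le j}c_t(\lambda^i)\le\sum_{i\le j}c_t(\mu^i)\qquad\text{for all }j,t .$$
This is a partial order. We will twice use the following observation: a permutation $\pi$ of a finite poset with $\pi(x)\le x$ for all $x$, or with $\pi(x)\ge x$ for all $x$, is the identity.

The next lemma is a form of the familiar triangularity of Specht decomposition matrices. We include a proof for this particular order.

**Lemma 4.1.** *Let $\boldsymbol\mu$ be nested. Then $d_{\boldsymbol\mu,\boldsymbol\mu}=1$. If $d_{\boldsymbol\lambda,\boldsymbol\mu}\neq0$, then $\boldsymbol\lambda\trianglelefteq\boldsymbol\mu$.*

*Proof.* Choose a listing $x_1,\dots,x_n$ of $\mu^1$. Let $t_u$ be the content of $x_u$, and let $k_u$ be the number of components of $\boldsymbol\mu$ containing $x_u$. Put $\mathbf w=(t_1^{k_1},\dots,t_n^{k_n})$.

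The space $e(\mathbf w)W(\boldsymbol\lambda)$ has a basis indexed by the shuffles of listings of the $\lambda^i$ that have word $\mathbf w$. Consecutive letters in a listing are distinct. So in such a shuffle, the run $t_u^{k_u}$ takes its letters from a set $J_u$ of $k_u$ distinct components. It follows that
$$\sum_{i\le j}c_t(\lambda^i)=\sum_{u:\,t_u=t}\#(J_u\cap[1,j])\le\sum_{u:\,t_u=t}\min(k_u,j)=\sum_{i\le j}c_t(\mu^i).$$
Thus $e(\mathbf w)W(\boldsymbol\lambda)\ne0$ implies $\boldsymbol\lambda\trianglelefteq\boldsymbol\mu$.

If $\boldsymbol\lambda=\boldsymbol\mu$, equality forces $J_u=[1,k_u]$ for all $u$. The listing of each $\mu^i$ must then be the restriction of the chosen listing of $\mu^1$, and each run can be ordered freely. So $\dim e(\mathbf w)W(\boldsymbol\mu)=\prod_u k_u!$.

By the structure of nil-Hecke algebras, $\prod_u k_u!$ divides $\dim e(\mathbf w)M$ for every module $M$. Therefore exactly one composition factor of $W(\boldsymbol\mu)$, counted with multiplicity, has the word $\mathbf w$. Write it as a shift of $D(\pi\boldsymbol\mu)$. We have shown that
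$$d_{\boldsymbol\mu,\pi\boldsymbol\mu}(1)=1,\qquad d_{\boldsymbol\lambda,\pi\boldsymbol\mu}\ne0\ \Longrightarrow\ \boldsymbol\lambda\trianglelefteq\boldsymbol\mu .$$

If $\pi\boldsymbol\mu=\pi\boldsymbol\nu$, these statements give $\boldsymbol\nu\trianglelefteq\boldsymbol\mu\trianglelefteq\boldsymbol\nu$. So $\pi$ permutes the finite set of nested tuples of content $\beta$. Taking $\boldsymbol\lambda=\pi\boldsymbol\mu$ gives $\pi\boldsymbol\mu\trianglelefteq\boldsymbol\mu$. Hence $\pi$ is the identity. ∎

The second classification comes from McNamara's theorem [Mc, Theorem 3.1], which we recall. Let $\rho_1,\dots,\rho_N$ be the positive roots of a finite root system, in the convex order given by a reduced word for the longest Weyl group element. There are simple modules $C_k$ of weight $\rho_k$ with the following properties.

- For $\mathbf m\in\mathbb Z_{\ge0}^N$, the product $\Delta(\mathbf m)=C_1^{\circ m_1}\circ\dots\circ C_N^{\circ m_N}$ has a simple head $L(\mathbf m)$, which occurs once.
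- The $L(\mathbf m)$ list all simple modules up to shift, without repetition.
- Every other composition factor of $\Delta(\mathbf m)$ has a lexicographically larger index.

In the ungraded Grothendieck ring, $[\Delta(\mathbf m)][\Delta(\mathbf m')]=[\Delta(\mathbf m+\mathbf m')]$. The lexicographic order is compatible with addition. Unitriangularity therefore gives
$$L(\mathbf m+\mathbf m')\ \text{ occurs, up to shift, in }\ L(\mathbf m)\circ L(\mathbf m').\tag{4.1}$$

For an array $A$, let $\Delta_A$ be the product of the modules $H(a,b)$, for $(a,b)\in A$, in lexicographically increasing order of $(b,a)$.

**Lemma 4.2.** *Each $\Delta_A$ has a simple head. Write $D_A$ for its self-dual shift. Distinct arrays give non-isomorphic modules $D_A$. If $A$ is the multiset sum of chains $\lambda^1,\dots,\lambda^l$, then a shift of $D_A$ occurs in $W(\boldsymbol\lambda)$.*

*Proof.* Work with the simple roots $\alpha_{-n},\dots,\alpha_n$, for large $n$. The word
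$$(s_0s_{-1}\cdots s_{-n})(s_1s_0\cdots s_{1-n})\cdots(s_ns_{n-1}\cdots s_0)$$
is reduced, and its sequence of roots is
$$h(0,0),h(1,0),\dots,h(n,0),\ h(0,1),\dots,h(n,1),\ \dots,\ h(n,n).$$
These are all the positive roots involving $\alpha_0$. Extend the word to a reduced word for the longest element, and apply McNamara's theorem.

Write $H(a,b)\approx L(\mathbf m)$. Exactly one factor of $\Delta(\mathbf m)$ involves $\alpha_0$, and it comes first. If there were another factor, adjunction would give a word of $H(a,b)$ not ending in $0$. So $H(a,b)$ is, up to shift, the module $C_k$ attached to $h(a,b)$. This proves the assertions about heads.

For a single chain $\lambda$, iterating (2.2) gives a restriction of $W(\lambda)$ equal to the outer product of its diagonal hook modules, smallest first. By adjunction, $W(\lambda)\cong D_\lambda$. The last assertion now follows from (2.3) and (4.1). ∎

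**Proposition 4.3.** *For every array $A$, we have $D_A\cong D(\operatorname{RSK}(A))$.*

*Proof.* By (2.3), $\Delta_A$ is a shift of $W(\boldsymbol\nu)$ for a tuple $\boldsymbol\nu$ of hooks. Hence $D_A\cong D(\phi(A))$ for a unique nested tuple $\phi(A)=\boldsymbol\mu$. The map $\phi$ is injective by Lemma 4.2.

Fix $j$ and $t$. Choose chains $\lambda^1,\dots,\lambda^j$ whose sum is a sub-multiset of $A|_t$ of size $g_j(A|_t)$. Complete them to a decomposition of $A$ by adding the remaining points as one-point chains. Lemmas 4.2 and 4.1 give
$$g_j(A|_t)=\sum_{i\le j}c_t(\lambda^i)\le\sum_{i\le j}c_t(\mu^i).$$
Since $j$ and $t$ were arbitrary, (2.4) shows that $\operatorname{RSK}(A)\trianglelefteq\phi(A)$.

Thus $\phi\circ\operatorname{RSK}^{-1}$ is a permutation of the nested tuples of content $\beta$ that moves each element weakly upward. It is therefore the identity. ∎

## 5. Proofs of the remaining parts

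The map $A\mapsto A^-$ is injective on multisegments of content $\beta$. Indeed, $A^-$ determines the points with $a<b$, and the multiset of first coordinates then determines the diagonal points.

**Proof of Theorem A(2).** By Proposition 4.3, we must compute $FD_A$. It is a quotient of a shift of $F\Delta_A$.

Apply Theorem A(1) to a tuple of hooks. If $A$ is not a multisegment, then $F\Delta_A=0$, so $FD_A=0$. If $A$ is a multisegment, then $F\Delta_A\approx\mathrm{KR}(A^-)$. Since $FD_A$ is zero or self-dual simple, it is zero or $L_{A^-}$.

It remains to exclude zero in the second case. Up to shift, $L_{A^-}$ occurs in $F\Delta_A$, and hence in $FD$ for some composition factor $D$ of $\Delta_A$. By §2.3 and Proposition 4.3, $D\approx D_B$ for an array $B$ of content $\beta$. The previous paragraph shows that $B$ is a multisegment with $B^-=A^-$. So $B=A$, and $FD_A\neq0$. ∎

**Proof of Theorem A(4).** Under the hypothesis, every array of content $\beta$ is a multisegment. By part (2), $F$ kills no $D(\boldsymbol\mu)$ of content $\beta$. So $F$ is faithful and reflects isomorphisms on the modules considered in Proposition 3.3.

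If $FU=FU'$, then $F$ kills $(U+U')/U$ and $(U+U')/U'$, so $U=U'$. Together with part (3), this gives the lattice isomorphism.

Let $Y,Y'$ be shifts of modules $W(\boldsymbol\nu)$ of content $\beta$, and let $f:FY\to FY'$ be a homomorphism. By Proposition 3.3, its graph is $FU$ for some $U\subseteq Y\oplus Y'$. The projection $U\to Y$ becomes an isomorphism under $F$, so it is an isomorphism. Hence $U$ is the graph of a map $g$ with $Fg=f$. ∎

**Proof of Corollary B.**

(2) Apply $F$ to a composition series of $W(\boldsymbol\lambda)$, and use Theorem A(1) and (2). Distinctness was noted at the start of this section.

(1) The isomorphism is Theorem A(1). The module $W=W(\operatorname{RSK}(\mathfrak n))$ has a unique maximal submodule $J$, and $FW/FJ\cong L_{\mathfrak n^-}$ by Theorem A(2). By Theorem A(3), each proper submodule of $FW$ is $FU$ with $U\ne W$, so it lies in $FJ$. The multiplicity is $1$ by (1.1) and Lemma 4.1.

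(3) For an array $A$, put $f_j(A)=\#A-g_j(A)$, with $g_0=0$. This is the least number of points that must be deleted from $A$ to leave a sum of $j$ chains. It cannot increase on passing to a sub-multiset. By (2.4), if $\operatorname{RSK}(A)=\boldsymbol\lambda$, then
$$f_j(A|_t)=\sum_{i>j}c_t(\lambda^i).$$
This counts the arms $\ge t$ in the chains after the $j$-th when $t\ge0$, and the legs $\ge-t$ in those chains when $t\le0$.

Suppose a shift of $L_{\mathfrak n}$ occurs in $\Gamma(\mathfrak m)$. By (1.1) and Lemma 4.1, $\mathfrak n=\mathfrak p^-$ for a multisegment $\mathfrak p$ of the same content as $\mathfrak m^+$, with $\operatorname{RSK}(\mathfrak m^+)\trianglelefteq\operatorname{RSK}(\mathfrak p)$. Since $\mathfrak n^+$ is a sub-multiset of $\mathfrak p$,
$$f_j(\mathfrak n^+|_t)\le f_j(\mathfrak p|_t)\le f_j(\mathfrak m^+|_t)\qquad\text{for all }j,t.$$
The operation $\mathfrak m\mapsto\mathfrak m^+$ subtracts $1$ from every entry of $P_{\mathfrak m}$ and leaves $Q_{\mathfrak m}$ unchanged. So these are the required inequalities. The last assertion follows from the injectivity of RSK.

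(4) The ladders here are those used in [G2, §7.1]. For large $N$, put
$$\mathfrak l_i=\sum_{b=-k_i}^{N}\big[\,b-\mu^i_{b+k_i+1},\ b\,\big],\qquad \mathfrak n=\mathfrak l_1+\dots+\mathfrak l_l .$$
A segment of $\mathfrak n$ with end $b$ has depth $N-b$. Among the segments with that end, the one from $\mathfrak l_1$ has the largest beginning, because $\underline\mu$ is restricted. So the first RSK step removes $\mathfrak l_1$ and leaves $\mathfrak l_2+\dots+\mathfrak l_l$. By induction, $\operatorname{RSK}(\mathfrak n)=(\mathfrak l_1,\dots,\mathfrak l_l)$.

The rows of $\mu^i$, with residues negated, are the segments of $\mathfrak l_i^-$ in increasing order. The adjunction argument used for (3.1) gives $\widehat S_{k_i}(\mu^i)^{\mathrm{sgn}}\cong L_{\mathfrak l_i^-}$. Hence $\widehat S_\kappa(\underline\mu)^{\mathrm{sgn}}\approx\Gamma'(\mathfrak n)$ by §2.3. Both sides have self-dual simple heads, so the shift is zero.

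This gives one inclusion between the two families of decomposition numbers. Formula (1.1), with $\boldsymbol\lambda$ the RSK transform of a multisegment, gives the other. ∎

**Example.** Let $\mathfrak m=[1,1]+[2,4]+[3,3]$. Then $\operatorname{RSK}(\mathfrak m^+)$ is the pair of partitions $((5,3,1),(4,1))$. By the level-two rule of [BS], the corresponding Specht module has five composition factors. The functor $F$ kills the one indexed by the array $\{(0,3),(1,4),(2,1)\}$, and (1.1) reads
$$[\Gamma(\mathfrak m)]=[L_{\mathfrak m}]+q[L_{[1,1]+[2,3]+[3,4]}]+q[L_{[1,4]+[3,3]}]+q^2[L_{[1,3]+[3,4]}].$$

## 6. The sign involution

**Proof of Theorem C(1).** For $\mathfrak m=[-1,1]+[0,0]$, we have $\Gamma(\mathfrak m)\approx L_{[0,1]}\circ L_{[-1,0]}$. This module has dimension $6$.

Its sign twist is generated by a vector with word $(-1,0,0,1)$, so the simple head of the twist has this word. By adjunction, that head is a quotient of a shift of $\mathrm{KR}(\mathfrak n)$, where
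$$\mathfrak n=[-1,-1]+2[0,0]+[1,1].$$
So the only RSK module that could be a shift of $\Gamma(\mathfrak m)^{\mathrm{sgn}}$ is $\Gamma(\mathfrak n)$. But
$$\Gamma(\mathfrak n)\approx L_{[-1,-1]+[0,0]+[1,1]}\circ L_{[0,0]}$$
has dimension $4$. ∎

**Proof of Theorem C(2).** Let $M=\widehat S_{(1,0)}((1),(3,2))$. The initial tableau has degree $0$. Reading the partition $(3,2)$ by columns gives
$$M\cong L_{[1,1]}\circ L_{\mathfrak c},\qquad \mathfrak c=[-1,0]+[0,1]+[2,2].$$

No word of $L_{\mathfrak c}$ begins or ends with $1$, and $(\alpha_1,\operatorname{wt}L_{\mathfrak c})=-1$. Hence the words
$$(1,0,1,2,-1,0)\quad\text{and}\quad(0,1,2,-1,0,1)$$
each occur once in $M$, in degrees $0$ and $1$ respectively. In $L_{\mathfrak c}\circ L_{[1,1]}$ these degrees are interchanged. So $M$ is not concentrated in one degree, and $M\not\approx L_{\mathfrak c}\circ L_{[1,1]}$.

The ungraded Grothendieck ring is the polynomial ring over $\mathbb Z$ in the classes $x_{a,b}=[L_{[a,b]}]$. The determinantal formula for ladders [LM] gives
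$$[L_{\mathfrak c}]=x_{-1,0}(x_{0,1}x_{2,2}-x_{0,2})-x_{0,0}(x_{-1,1}x_{2,2}-x_{-1,2}).$$
This polynomial is linear in $x_{-1,2}$ with coefficient $x_{0,0}$, and it is not divisible by $x_{0,0}$. It is therefore irreducible.

Suppose $M\approx\Gamma'(\mathfrak n)$, and put $\boldsymbol\lambda=\operatorname{RSK}(\mathfrak n)$. Ladder modules are concentrated in one degree by (3.1), so at least two of the $(\lambda^i)^-$ are nonempty. By unique factorization exactly two are nonempty, and they are $[1,1]$ and $\mathfrak c$. The word computation fixes their order:
$$(\lambda^i)^-=[1,1],\qquad(\lambda^j)^-=\mathfrak c,\qquad i<j .$$
Thus $\Gamma'(\mathfrak n)\cong q^{s(\boldsymbol\lambda)}M$. Both $\Gamma'(\mathfrak n)$ and $M$ have self-dual heads, so $s(\boldsymbol\lambda)=0$.

However, $1\in Q(\lambda^j)$. The chain $\lambda^i$ consists of $(0,1)$ and possibly some diagonal points. It cannot contain $(1,1)$, so $1\notin P(\lambda^i)$. This gives $s(\boldsymbol\lambda)\ge1$, a contradiction. ∎

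## References

[Br] J. Brundan, *Dual canonical bases and Kazhdan–Lusztig polynomials*, J. Algebra 306 (2006).

[BK] J. Brundan and A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009).

[BS] J. Brundan and C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$*, Represent. Theory 15 (2011).

[FR] I. Fischer and M. Reibnegger, *A mixed Robinson–Schensted–Knuth construction in the representation theory of $\mathrm{GL}_n$ over local non-Archimedean fields*, arXiv:2608.27173.

[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[Gr] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[G0] M. Gurevich, *Quantum invariants for decomposition problems in type A rings of representations*, J. Combin. Theory Ser. A 180 (2021).

[G1] M. Gurevich, *Simple modules for quiver Hecke algebras and the Robinson–Schensted–Knuth correspondence*, J. London Math. Soc. 107 (2023).

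[G2] M. Gurevich, *Graded Specht modules as Bernstein–Zelevinsky derivatives of the RSK model*, arXiv:2110.11381.

[GL] M. Gurevich and E. Lapid, *Robinson–Schensted–Knuth correspondence in the representation theory of the general linear group over a non-archimedean local field*, with an appendix by M. Shimozono, Represent. Theory 25 (2021).

[HM] J. Hu and A. Mathas, *Quiver Schur algebras for linear quivers*, Proc. London Math. Soc. 110 (2015).

[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[KMR] A. Kleshchev, A. Mathas and A. Ram, *Universal graded Specht modules for cyclotomic Hecke algebras*, Proc. London Math. Soc. 105 (2012).

[KR1] A. Kleshchev and A. Ram, *Homogeneous representations of Khovanov–Lauda algebras*, J. Eur. Math. Soc. 12 (2010).

[KR2] A. Kleshchev and A. Ram, *Representations of Khovanov–Lauda–Rouquier algebras and combinatorics of Lyndon words*, Math. Ann. 349 (2011).

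[Kw] J.-H. Kwon, *A crystal embedding into Lusztig data of type A*, J. Combin. Theory Ser. A 154 (2018).

[LM] E. Lapid and A. Mínguez, *On a determinantal formula of Tadić*, Amer. J. Math. 136 (2014).

[LT] B. Leclerc and P. Toffin, *A simple algorithm for computing the global crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module*, Internat. J. Algebra Comput. 10 (2000).

[Mc] P. J. McNamara, *Finite dimensional representations of Khovanov–Lauda–Rouquier algebras I: finite type*, J. Reine Angew. Math. 707 (2015).

[Mu] R. Muth, *Graded skew Specht modules and cuspidal modules for Khovanov–Lauda–Rouquier algebras of affine type A*, arXiv:1412.7514.
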